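\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\FF}{{\mathcal{F}}}
\newcommand{\BB}{{\mathcal{B}}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A Sharp Szemer\'edi--Trotter Bound for Nondegenerate Families of Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\FF$ be any family of complete flags in $\R^d$ or $\C^d$ whose $i$-flats come from a finite
set $S_i$. We prove that $|\FF|$ is at most a constant times
$(|S_0|\cdots|S_{d-1}|)^{2/(d+1)}$, plus a constant times the number of partial flags obtained
from members of $\FF$ by deleting one flat. For $d=2$ this is the Szemer\'edi--Trotter theorem.
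In every dimension it implies the flag bound of Kalia, Sharir, Solomon and Yang, and for $d\ge3$
it is polynomially stronger under a linear nondegeneracy condition. For example, suppose that all
the sets have size $n$, and that every flat of every flag can be exchanged in a sufficiently large
constant number of ways. Then the bound drops from more than $n^{d/2}$ to $O(n^{2d/(d+1)})$, which
is tight. More generally, the leading term is attained by such families for every log-concave
sequence of sizes. No logarithmic factor or $\varepsilon$ in the exponent is lost.
\end{abstract}

\section{Introduction}\label{Intro}

Write $I(P,L)$ for the number of incident pairs formed by a finite set $P$ of points and a finite
set $L$ of lines. The basic estimate for this quantity is due to Szemer\'edi and Trotter over the
reals, and to T\'oth and Zahl over the complex numbers.

\begin{theorem}[\cite{SzT,T,Z}]\label{ST}
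In $\R^2$ and in $\C^2$ one has $I(P,L)=O(|P|^{2/3}|L|^{2/3}+|P|+|L|)$.
\end{theorem}

Now let $S_i$ be a finite nonempty set of $i$-flats in $\R^d$ or $\C^d$, for $0\le i\le d-1$.
A \emph{flag} is a chain $f_0\subset\cdots\subset f_{d-1}$ with $f_i\in S_i$. Kalia, Sharir, Solomon
and Yang determined the largest possible number of flags. Here and below, implied constants may
depend on the dimension.

\begin{theorem}[\cite{KSSY}]\label{Old}
The number of flags is $O\bigl(\sum\prod_i|S_i|^{a_i}\bigr)$, where the sum ranges over the tuples
$(a_0,\ldots,a_{d-1})$ in which each maximal run of nonzero entries is $(1)$ or $(2/3,2/3)$.
This is best possible in terms of the sizes $|S_i|$.
\end{theorem}

For $d\ge3$ the extremal examples of \cite{KSSY} are very degenerate. For each $i$ with $a_i=0$,
all the flags that are counted share the same $i$-flat, so the configuration is a product of
planar configurations and pencils. We prove a stronger inequality, which has a genuinely
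$d$-dimensional leading term and accounts for these examples separately. For a family $\FF$ of
flags, let $\FF^{(i)}$ be the set of chains obtained by deleting $f_i$ from a member of $\FF$.

\begin{theorem}\label{Main}
Let $d\ge2$, and let $\FF$ be any family of flags formed by $S_0,\ldots,S_{d-1}$ in $\R^d$ or $\C^d$. Then
\begin{equation}\label{eq:main}
|\FF|=O\left(\prod_{i=0}^{d-1}|S_i|^{2/(d+1)}+\sum_{i=0}^{d-1}|\FF^{(i)}|\right).
\end{equation}
\end{theorem}

The case $d=2$ is Theorem~\ref{ST}. To compare (\ref{eq:main}) with Theorem~\ref{Old}, call $\FF$
\emph{$k$-thick at $i$} if each member of $\FF^{(i)}$ extends to at least $k$ members of $\FF$.
Call it \emph{$k$-thick} if this holds for all $i$.

\begin{corollary}\label{Thick}
There is a constant $k=k(d)$ with the following property. If $\FF$ is $k$-thick at each index of a set
$J\subseteq\{0,\ldots,d-1\}$, then $|\FF|=O\bigl(\sum\prod_i|S_i|^{a_i}\bigr)$, where the sum ranges
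over the tuples such that

\noindent (i) $a_i\ne0$ for all $i\in J$, and

\noindent (ii) in each maximal run of $r$ nonzero entries, every entry is $2/(r+1)$.

\noindent
In particular, a $k$-thick family has $O\bigl(\prod_i|S_i|^{2/(d+1)}\bigr)$ members.
\end{corollary}

Theorem~\ref{Old} is the case $J=\emptyset$, and its exponents $1$ and $2/3$ are the first two
values of $2/(r+1)$. Indeed, on a run of length $r\ge3$ the exponents are at most $1/2$. The product
over such a run is thus at most the product of the $|S_i|$ over its even positions or over its odd
positions, whichever is larger.

When all the sets have size $n$, Theorem~\ref{Old} gives $n^{(d+1)/2}$ for odd $d$ and $n^{d/2+1/3}$
for even $d$. For thick families we get $n^{2d/(d+1)}$, which is subquadratic in every dimension.
For $d=4$, say, the exponent falls from $7/3$ to $8/5$. The new bound is tight.

\begin{theorem}\label{Lower}
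Fix $d$ and $k$. Let $n_0,\ldots,n_{d-1}\ge1$ satisfy $n_i^2\ge n_{i-1}n_{i+1}$, where
$n_{-1}=n_d=1$. Then there is a $k$-thick family in $\R^d$ with $|S_i|=\Theta(n_i)$ for all $i$ and
with $\Omega\bigl(\prod_in_i^{2/(d+1)}\bigr)$ flags. The constants depend on $d$ and $k$.
\end{theorem}

For $d=2$ the condition on the sizes is the familiar range $n_0^{1/2}\le n_1\le n_0^2$.

The upper bound needs less than thickness. It suffices that, for a random member of $\FF$, the flat
$f_i$ is unlikely to contain a prescribed point of $f_{i+1}$, and $f_{i+1}$ is unlikely to lie in a
prescribed hyperplane through $f_i$; see Theorem~\ref{Nondeg}. Conditions of this kind go back to
the work of Elekes and T\'oth~\cite{ET} on points and hyperplanes.

The main step is a weighted incidence inequality for flats of consecutive dimensions
(Theorem~\ref{Pair}). Its unweighted form says that a nondegenerate set of containments between $m$
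$i$-flats and $n$ $(i+1)$-flats in $\C^d$ has size
\begin{equation}\label{eq:consec}
O\left(m^{(i+2)/(d+1)}\,n^{(d-i)/(d+1)}\right).
\end{equation}
The proof of Theorem~\ref{Old} treats such containments by reduction to the plane, which discards
the ambient dimension. For $i=0$, (\ref{eq:consec}) is the leading term of the bound of Guth and
Katz~\cite{GK} in $\R^3$, and, up to a subpolynomial factor, of the bound of Sharir and
Solomon~\cite{SS} in $\R^4$. Those results use different nondegeneracy hypotheses. The Guth--Katz
bound was also used in \cite{KSSY} to show that $n$ points, lines and planes in $\R^3$ form
$O(n^{3/2}\log b+bn)$ flags, if each line is incident to at most $b$ of the points and $b$ of the planes.

Our proof uses neither polynomial partitioning nor Theorem~\ref{ST}, but it builds on two earlier
ideas. The first comes from the recent proofs of the Szemer\'edi--Trotter bound over arbitrary fields
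by Lewko~\cite{L} and by Miao and Xie~\cite{MX} (see also Yu~\cite{Y}). They use polynomials of high
degree in the position variables and low degree in the slope, and Lemma~\ref{Transfer} below is a
form of their estimate for the degrees of Taylor coefficients. Pham, Shen, Tran and Xue~\cite{PSTX}
carried that method to three dimensions, using Wronskians along lines; our Lemma~\ref{Special}
plays a similar role at high multiplicity. The second idea is the method of handicaps, developed for
joints by Yu and Zhao~\cite{YZ} and by Tidor, Yu and Zhao~\cite{TYZ}.

Section~\ref{Flags} deduces the upper bounds from Theorem~\ref{Pair} and gives the lower bound
construction. Section~\ref{Consecutive} proves Theorem~\ref{Pair}.

\section{Counting Nondegenerate Flags}\label{Flags}

Put $N=d+1$. After complexifying and homogenizing, an $i$-flat becomes a linear subspace of
$\C^N$ of dimension $i+1$. We then write a flag as $V_1\subset\cdots\subset V_d$ with $\dim V_i=i$,
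so that $V_i\in S_{i-1}$. We set $V_0=0$ and $V_N=\C^N$.

Let $p,q\ge1$ with $p+q+1=N$. Consider a finitely supported probability distribution $\mu$ on pairs
$A\subset B$ of subspaces of dimensions $p$ and $p+1$. We write $\mu(A)$ and $\mu(B)$ for its
marginals. We call $\mu$ \emph{$\delta$-nondegenerate} if

\medskip
\noindent (N1) $\Pr[z_B\in A]\le\delta$ for every choice of nonzero vectors $z_B\in B$, and

\noindent (N2) $\Pr[B\subseteq H_A]\le\delta$ for every choice of hyperplanes $H_A\supseteq A$.
\medskip

\begin{theorem}\label{Pair}
Given $N$ and $\varepsilon,\eta\in(0,1)$, there are $\delta,c>0$ such that the following holds.
Let $\mu$ be $\delta$-nondegenerate, let $m,m'>0$, and put $s(A)=|\log_2(m\mu(A))|$ and
$s(B)=|\log_2(m'\mu(B))|$. Then, with probability at least $1-\varepsilon$,
\begin{equation}\label{eq:pair}
\mu(A,B)\ge c\,2^{-\eta\max\{s(A),s(B)\}}\,\mu(A)^{(p+1)/N}\mu(B)^{(q+1)/N}.
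\end{equation}
\end{theorem}

Call a nonempty family $\FF$ $\delta$-nondegenerate if, for a uniformly random member of $\FF$, each
pair $(V_i,V_{i+1})$, $1\le i\le d-1$, has a $\delta$-nondegenerate distribution.

\begin{lemma}\label{Pinned}
Every nonempty $\FF$ is $\delta$-nondegenerate for $\delta=\sum_i|\FF^{(i)}|/|\FF|$.
\end{lemma}
\begin{proof}
Suppose that $V_i$ contains a nonzero vector $z$ that is determined by $V_{i+1}$. Let $j\le i$ be
the first index with $z\in V_j$. Then $V_j=V_{j-1}+\C z$, so the flag is determined by $j$ and its
members other than $V_j$. Hence there are at most $\delta|\FF|$ such flags.

Suppose next that $V_{i+1}$ lies in a hyperplane $H$ that is determined by $V_i$. Let $j\ge i+1$ be
the last index with $V_j\subseteq H$. Then $V_j=V_{j+1}\cap H$, and the same count applies.
\end{proof}

\begin{theorem}\label{Nondeg}
There is a $\delta=\delta(d)>0$ such that every $\delta$-nondegenerate family has
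$O\bigl(\prod_i|S_i|^{2/(d+1)}\bigr)$ members.
\end{theorem}
\begin{proof}
Let $\mu$ denote the uniform distribution on $\FF$ and also its marginals. Take
$\varepsilon=1/(4d)$ and $\eta=1/N$, and let $\delta$ be given by Theorem~\ref{Pair}. For a flag in
$\FF$ put $s_i=\log_2(|S_{i-1}|\,\mu(V_i))$. The event $s_i<\log_2\varepsilon$ has probability at
most $\varepsilon$. So at least half of the flags satisfy $s_i\ge\log_2\varepsilon$ for all $i$, as
well as
$$
\mu(V_i,V_{i+1})\ge c\,2^{-(|s_i|+|s_{i+1}|)/N}\mu(V_i)^{(i+1)/N}\mu(V_{i+1})^{(N-i)/N}
\qquad(1\le i\le d-1).
$$
Call these flags typical. The numbers
$$
\rho(V_1,\ldots,V_d)=\frac{\prod_{i=1}^{d-1}\mu(V_i,V_{i+1})}{\prod_{i=2}^{d-1}\mu(V_i)}
$$
are path probabilities of a Markov chain, so their sum over $\FF$ is at most $1$. Substitute the
preceding inequalities into $\rho$. For $1<i<d$, the exponent of $\mu(V_i)$ is
$\frac{i+1}N+\frac{N-i+1}N-1=\frac2N$, and it is $\frac 2N$ for $i=1$ and $i=d$ too. A typical flag
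therefore has
$$
\rho\ge c^{d-1}\prod_{i=1}^d\left(\frac{2^{s_i-|s_i|}}{|S_{i-1}|}\right)^{2/N}
\ge c^{d-1}\varepsilon^{4d/N}\prod_{i=0}^{d-1}|S_i|^{-2/N}.
$$
Summing over the typical flags proves the theorem.
\end{proof}

The bound (\ref{eq:consec}) follows in the same way, by applying (\ref{eq:pair}) with $\eta=1/N$ to
one typical pair of a uniform distribution.

\begin{proof}[Proof of Theorem~\ref{Main}]
If $\sum_i|\FF^{(i)}|\ge\delta(d)|\FF|$, the second term of (\ref{eq:main}) suffices. Otherwise
Lemma~\ref{Pinned} and Theorem~\ref{Nondeg} bound $|\FF|$ by the first term.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Thick}]
We use induction on $d$; the cases $d\le1$ are trivial. For $j\in J$ we have
$|\FF^{(j)}|\le|\FF|/k$, so for large $k$ these terms are absorbed into the left side of
(\ref{eq:main}). The first term of (\ref{eq:main}) corresponds to the tuple without zeros.

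For $j\notin J$ we have $|\FF^{(j)}|\le|\FF_{<j}||\FF_{>j}|$, where $\FF_{<j}$ and $\FF_{>j}$ consist
of the chains $(f_0,\ldots,f_{j-1})$ and $(f_{j+1},\ldots,f_{d-1})$ that occur in $\FF$. Both
families are $k$-thick at the indices of $J$ in their ranges. As in \cite{KSSY}, a generic projection
turns the first into a family of complete flags in dimension $j$, and a generic section turns the
second into one in dimension $d-j-1$. These operations preserve containments and keep distinct flats
distinct. The induction hypothesis now bounds the product by a sum over admissible tuples with $a_j=0$.
\end{proof}

\paragraph{Lower bounds.}
We prove Theorem~\ref{Lower} with a matrix version of the grid of Elekes~\cite{El}. Take real numbers
$t_1,\ldots,t_d\ge1$, and put $t_{ab}=t_at_{a+1}\cdots t_{b-1}$ for $1\le a<b\le N$. Let $S_{i-1}$
consist of the row spaces of the integer $i\times N$ matrices $(I_i\mid *)$ whose entry in position
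$(a,b)$, for $a\le i<b$, has absolute value at most $2^Nt_{ab}$. These give $(i-1)$-flats in the affine
chart where the first coordinate is $1$. We have
$$
|S_{i-1}|=\Theta\Bigl(\prod_jt_j^{g(i,j)}\Bigr),\qquad g(i,j)=\min\{i,j\}\,(N-\max\{i,j\}).
$$
Let $\FF$ consist of all the flags formed by these sets, and put
$\Pi=\prod_{a<b}t_{ab}=\prod_jt_j^{j(N-j)}$.

Take an upper unitriangular integer matrix $(u_{ab})$ with $|u_{ab}|\le t_{ab}$, and let $V_i$ be the
span of its first $i$ rows. Each entry $(a,b)$, $a\le i<b$, of the reduced echelon form of $V_i$ is a
signed sum of products $u_{aa_1}u_{a_1a_2}\cdots u_{a_rb}$ over increasing chains. Hence
$V_i\in S_{i-1}$. The last row of that echelon form is row $i$ of the matrix, so distinct matrices
give distinct flags. Thus $|\FF|\ge\Pi$.

A flag with $V_j$ deleted is determined by the last rows of the echelon forms of the $V_i$, $i\ne j$,
together with row $j$ of the echelon form of $V_{j+1}$ if $j<d$. Therefore $|\FF^{(j-1)}|=O(\Pi/t_j)$.
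Suppose that all the $t_j$ are at least a large constant $K=K(d,k)$. As long as some member of some
$\FF^{(i)}$ has fewer than $k$ extensions, remove these extensions from $\FF$. At most
$k\sum_i|\FF^{(i)}|\le\Pi/2$ flags are removed, and the remaining family is $k$-thick.

Finally, choose $t_j=K\bigl(n_{j-1}^2/(n_{j-2}n_j)\bigr)^{1/N}\ge K$. The second difference
$2g(i,j)-g(i,j-1)-g(i,j+1)$ equals $N$ for $j=i$ and $0$ otherwise, which gives
$|S_{i-1}|=\Theta(n_{i-1})$. Since $\sum_ig(i,j)=\frac N2j(N-j)$, we also get
$\Pi=\Theta\bigl(\prod_in_i^{2/N}\bigr)$. \qed

\section{Incidences between Flats of Consecutive Dimensions}\label{Consecutive}

In this section $\mu$ is a $\delta$-nondegenerate distribution as in Theorem~\ref{Pair}, and $C$
denotes constants that depend only on $N$. We call the pairs in the support of $\mu$ \emph{edges}, and
write $\BB$ for the set of subspaces $B$ that occur in them. For an edge put
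$$
a(A,B)=\frac{\mu(B)}{\mu(A,B)},\qquad b(A,B)=\frac{\mu(A)}{\mu(A,B)}.
$$
For a uniform distribution these are the degrees of $B$ and of $A$. Apart from the factor involving
$\eta$, inequality (\ref{eq:pair}) says that $\mu(B)\,a^qb^{p+1}=O(1)$. We first prove this with $a$
replaced by a fixed threshold $\alpha$. It will be important that the set $E_0$ below does not depend
on $\alpha$.

\begin{proposition}\label{Scale}
For each $\gamma\in(0,1)$ there is a set $E_0$ of edges, with $\mu(E_0)\le\gamma+\delta$, that has the
following property. For all $\alpha>0$ and $\Lambda\ge1$ there are a set $E$ of edges, with
$\mu(E)\le C/(\gamma\Lambda)$, and nonzero vectors $z_B\in B$, such that
\begin{equation}\label{eq:scale}
\mu(B)\,\alpha^q\,b(A,B)^{p+1}\le C\Lambda^N
\end{equation}
for every edge outside $E_0\cup E$ with $a(A,B)\ge\alpha$ and $z_B\notin A$.
\end{proposition}

The proof occupies Sections~\ref{Setup}--\ref{Assemble}. We divide the dimension of a large space of
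polynomials among the $B$'s in proportion to $\mu(B)$. We then bound the share of each $B$ by
examining $p+1$ independent edges at $B$.

\subsection{Polynomials, handicaps and widths}\label{Setup}

Choose generic coordinates $\C^N=\C^{p+1}\times\C^q$, let $\mathbf e_0,\ldots,\mathbf e_p$ be the
standard basis of $\C^{p+1}$, and put $v(x)=\mathbf e_0+x\mathbf e_1$. Each $B\in\BB$ is the graph of
a linear map $\C^{p+1}\to\C^q$. We identify $B$ with the matrix of this map, which is a point of the
space $T$ of $q\times(p+1)$ matrices. Put $M=\dim T=(p+1)q$. We also associate with $B$ the line
$$
\ell_B=\{(x,Bv(x)):x\in\C\}\subset\C^{q+1}.
$$
By genericity, each $A$ is complementary to $\C\mathbf e_1\times\C^q$. It therefore contains exactly
one vector of the form $(v(x_A),y_A)$. Again by genericity, the points $o_A=(x_A,y_A)$ are distinct.
We record three facts.

\medskip
\noindent (G1) If $A\subset B$ then $o_A\in\ell_B$. So distinct $A\subset B$ have distinct $x_A$.

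\noindent (G2) If $A\subset B$ then $B=A\oplus\C(\mathbf e_1,B\mathbf e_1)$. So a set of subspaces
$B\supset A$ lies in a common hyperplane through $A$ unless the directions of their lines span $\C^{q+1}$.

\noindent (G3) The matrices whose graphs contain $A$ form an affine space $Y_A$. Its direction space
$T_A\subset T$ is $q$-dimensional, and consists of the matrices that vanish on the projection of $A$
to $\C^{p+1}$. If $A_0,\ldots,A_p\subset B$ have zero intersection, then $T=\bigoplus_lT_{A_l}$.
\medskip

Let $Z\in T$ be a variable matrix with columns $Z_0,\ldots,Z_p$, and put $y=Zv(x)=Z_0+xZ_1$. Both
$(x,Z)$ and $(x,y,Z_1,\ldots,Z_p)$ are polynomial coordinate systems on $\C\times T$. Let $n\ge4M^2$ be
an integer that is sufficiently large in terms of $|\BB|$ and $N$, and put
$$
D=\lfloor\alpha n/\Lambda\rfloor .
$$
Let $R$ be the space of polynomials that, in the second coordinate system, have total degree at most
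$D$ in $(x,y)$ and at most $n$ in $(Z_1,\ldots,Z_p)$. Then
\begin{equation}\label{eq:dimR}
\dim R=\binom{D+q+1}{q+1}\binom{n+pq}{pq}\ge C^{-1}(D+1)(\alpha/\Lambda)^q\,n^M .
\end{equation}
Unless stated otherwise, we regard members of $R$ as polynomials in $Z$ with coefficients in $\C[x]$.
They have degree at most $D+n$ in $Z$, and their coefficients have degree at most $D$. The space $R$
is closed under differentiation in $Z$, because $\partial_y$ and $x\partial_y$ do not raise the degree
in $(x,y)$. For a polynomial $G$ in $Z$, let $G_{B,k}(\xi)$ be the part of $G(B+\xi)$ that is
homogeneous of degree $k$ in $\xi$. Let $\ord_BG$ be the least $k$ with $G_{B,k}\ne0$, and put
$\ord_B0=\infty$.

Given a \emph{handicap} $h\in\mathbb Z^{\BB}$, define
\begin{equation}\label{eq:L}
L_k(B)=\{G_{B,k}: G\in R,\ \ord_{B'}G\ge k+h_{B'}-h_B\text{ for all }B'\in\BB\}.
\end{equation}
The next lemma is a version of the balancing step of \cite{YZ,TYZ}.

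\begin{lemma}\label{Handicap}
There is an $h$ such that $\sum_k\dim_\C L_k(B)\ge\mu(B)\dim R$ for all $B\in\BB$.
\end{lemma}
\begin{proof}
For $g\in\mathbb Z^\BB$, let $\kappa(g)$ be the codimension in $R$ of
$\{G:\ord_BG\ge g_B\text{ for all }B\}$. It is $0$ if all $g_B\le0$, and it is $\dim R$ if some
$g_B>D+n$. Writing $\mathbf1$ for the all-ones vector, put
$$
\Phi(h)=\sum_{t\in\mathbb Z}\bigl(\kappa(h+t\mathbf1)-\kappa(t\mathbf1)\bigr)-\dim R\sum_B\mu(B)h_B .
$$
The first sum has finitely many nonzero terms, and telescoping gives $\Phi(h+\mathbf1)=\Phi(h)$. If
$\max_Bh_B=0$, then $\Phi(h)\ge\dim R\,\bigl(\sum_B\mu(B)|h_B|-D-n\bigr)$. Hence $\Phi$ attains its
minimum at some $h$. Increasing $h_B$ by $1$ increases $\kappa(h+t\mathbf1)$ by $\dim L_{t+h_B}(B)$,
where $L_k(B)=0$ for $k<0$. It thus changes $\Phi$ by $\sum_k\dim L_k(B)-\mu(B)\dim R$, and this
change is nonnegative.
\end{proof}

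Fix such an $h$. To bound the spaces $L_k(B)$ we use the following notion. A \emph{system} on a complex
vector space is a sequence $(L_k)_{k\ge0}$ of complex vector spaces, zero for large $k$, such that
$L_k$ consists of forms of degree $k$ and all directional derivatives map $L_k$ into $L_{k-1}$. The
coefficients of the forms may lie in any fixed $\C$-algebra. The \emph{width} $w(\xi)$ of a vector
$\xi$ is the largest $k$ such that $P(\xi)\ne0$ for some $P\in L_k$; it is $0$ if there is no such $k$.
Widths have three elementary properties.

\medskip
\noindent (W1) If $w(\xi)\ge k\ge1$, then $P(\xi)\ne0$ for some $P\in L_k$. This follows by
differentiating in the direction $\xi$.

\noindent (W2) If $P\in L_k$ and $\prod_it_i^{k_i}$ occurs in $P(\sum_it_i\xi_i)$, then
$k_i\le w(\xi_i)$ for each $i$. Indeed, differentiate $k_l$ times in the direction $\xi_l$ for each
$l\ne i$, and evaluate at $\xi_i$. In particular, $w(\sum_it_i\xi_i)\le\sum_iw(\xi_i)$.

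\noindent (W3) Choose $e_j$ of least width outside the span of $e_1,\ldots,e_{j-1}$, for $j=1,2,\ldots$.
We call the result a \emph{greedy basis}. Its widths are nondecreasing, and every vector outside the
span of $e_1,\ldots,e_{j-1}$ has width at least $w(e_j)$.
\medskip

We use three kinds of systems. The spaces $L_k(B)$ form a system on $T$ with coefficients in $\C[x]$;
denote its width by $w_B$. For $x_0\in\C$, reducing the coefficients modulo $(x-x_0)^n$ gives a second
system; denote its width by $w_B^{x_0}$. Clearly $w_B^{x_0}\le w_B$. Finally, let $(A,B)$ be an edge,
and let $\BB_A\subset Y_A$ be the set of neighbors of $A$. In (\ref{eq:L}), replace $R$ by the space
of complex polynomials of degree at most $2n$ on $Y_A$, and replace $\BB$ by $\BB_A$, keeping the same
$h$. This gives a system $(L_k(A,B))_k$ on $T_A$; denote its width by $w_{A,B}$. Note that
$w_{A,B}\le2n$.

\subsection{The neighbors of a fixed subspace}

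\begin{lemma}\label{Transfer}
For every edge $(A,B)$ and every $\xi\in T_A$ we have $w_B^{x_A}(\xi)\le w_{A,B}(\xi)$.
\end{lemma}
\begin{proof}
Let $G$ be as in (\ref{eq:L}). Restrict $Z$ to $Y_A$ and put $x=x_A+\tau$, so that $y=y_A+\tau Z_1$.
The coefficient of $\tau^j$ in $G$ is then a polynomial of degree at most $n+j$ on $Y_A$, and it
inherits the lower bounds on the orders of $G$ at the points of $\BB_A$. So for $j<n$ the coefficient
of $\tau^j$ in the restriction of $G_{B,k}$ to $T_A$ belongs to $L_k(A,B)$. If $k>w_{A,B}(\xi)$, all
these coefficients vanish at $\xi$.
\end{proof}

For each edge, fix a greedy basis $e_1,\ldots,e_q$ of $T_A$ for $w_{A,B}$, and put
$$
W(A,B)=\prod_{j=1}^q\bigl(w_{A,B}(e_j)+1\bigr).
$$

\begin{lemma}\label{Fibre}
For every $A$ we have $\sum_{B\in\BB_A}W(A,B)\le(3n)^q$.
\end{lemma}
\begin{proof}
Write $w_j(B)=w_{A,B}(e_j)$. Since $w_j(B)\le2n$ and $n$ is large, it is enough to prove
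\begin{equation}\label{eq:fibre}
\sum_{B\in\BB_A}\prod_jw_j(B)\le(2n)^q .
\end{equation}
Consider a $B$ for which all the $w_j=w_j(B)$ are positive, and abbreviate $L_k(A,B)$ to $L_k$. By
(W1), $L_1$ contains all linear forms, and so $1\in L_0$. By (W1) and (W3), the common zeros of
$L_{w_j}$ lie in a subspace of dimension $j-1$. We can therefore choose generic forms
$g_j\in L_{w_j}$, in the order $j=q,\ldots,1$, so that the common zero set of $g_q,\ldots,g_j$ has
dimension $j-1$. Then $g_1,\ldots,g_q$ is a homogeneous system of parameters. By a standard fact of
commutative algebra, the $g_j$ are algebraically independent, and the polynomial ring of $T_A$ is free
over $\C[g_1,\ldots,g_q]$, with a basis of $\prod_jw_j$ monomials of degree at most $\sum_jw_j\le2qn$.

Let $r$ be a positive integer and put $r'=r+2qn$. Multiplying the basis monomials by the monomials of
degree at most $r$ in the $g_j$ gives $\binom{r+q}q\prod_jw_j$ linearly independent forms. After
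padding with $1$'s, each of them is a product of exactly $r'$ members of $\bigcup_kL_k$. Multiply the
polynomials from which these $r'$ factors arise. Then multiply by a polynomial of degree at most
$|\BB|$ that equals $1$ at $B$ and vanishes on the rest of $\BB_A$. The result $G$ has degree at most
$2nr'+|\BB|$, its lowest part at $B$ is the given form, and
$$
t(G):=\ord_BG-r'h_B<\ord_{B'}G-r'h_{B'}\qquad\text{for all }B'\in\BB_A\setminus\{B\}.
$$

The polynomials obtained in this way, for all $B$ together, are linearly independent. Indeed, in a
nontrivial relation choose a term for which $t=t(G)$ is least, and let $B$ be the point for which it was
constructed. The parts of degree $t+r'h_B$ at $B$ then give a nontrivial relation among the forms
constructed for $B$, which is impossible. Consequently
$$
\binom{r+q}q\sum_{B\in\BB_A}\prod_jw_j(B)\le\binom{2nr'+|\BB|+q}q .
$$
Letting $r\to\infty$ gives (\ref{eq:fibre}).
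\end{proof}

\subsection{Few points of a line are exceptional}

Call $B$ \emph{narrow} if $w_B(\xi)\le2n$ for all $\xi\in T$, and \emph{wide} otherwise.

\begin{lemma}\label{Special}
Let $B$ be narrow. For all but at most $4M^2D/n$ values $x_0\in\C$, we have
$w_B(\xi)\le Cw_B^{x_0}(\xi)$ for every $\xi\in T$.
\end{lemma}
\begin{proof}
We drop the subscript $B$, and begin with the following claim.

\smallskip
\emph{Let $k$ be an integer with $1\le k\le n/(4M^2)$, and let $U\subseteq T$ be a nonzero subspace
such that $w\ge k$ on $U\setminus\{0\}$. Then there are at most $4MD/n$ values $x_0$ for which some
nonzero $\xi\in U$ has $w^{x_0}(\xi)\le k/(4M)$.}
\smallskip

Suppose that $x_1,\ldots,x_J$ are distinct such values, with vectors $\xi_1,\ldots,\xi_J$, and that
$J>4MD/n$. Put $u=\dim U$ and $r=\lfloor n/k\rfloor$, so that $r\ge4M^2$ and $n/2\le kr\le n$. There is
a nonzero $U$-valued polynomial $\zeta(x)$, of degree at most $(1-1/u)Jr$, whose image in $U/\C\xi_j$
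vanishes to order at least $r$ at $x_j$ for every $j$. This is because we are imposing $(u-1)Jr$ linear
conditions on more than $(u-1)Jr$ coefficients.

Let $\theta$ be a linear combination of $\zeta,\zeta',\ldots,\zeta^{(u-1)}$ with constant coefficients.
For each $j$ we can write
$$
\theta=\lambda_j(x)\xi_j+(x-x_j)^{r-M}\theta_j(x),
$$
where $\lambda_j$ is a scalar polynomial and $\theta_j$ is a vector polynomial. For $P\in L_k(B)$,
Taylor's formula gives
$$
P(\theta)=\sum_{i=0}^k(x-x_j)^{i(r-M)}\lambda_j^{k-i}P_i ,
$$
where $P_i$ is a $\C[x]$-linear combination of values at $\xi_j$ of members of $L_{k-i}(B)$. If
$k-i>k/(4M)$, then $P_i$ is divisible by $(x-x_j)^n$. Otherwise
$i(r-M)\ge kr(1-\frac1{4M})^2$. So $P(\theta)\in\C[x]$ vanishes to order at least $kr(1-\frac1{2M})$ at
each $x_j$. On the other hand, since $Jkr/(2M)\ge Jn/(4M)>D$,
$$
\deg P(\theta)\le D+Jkr\Bigl(1-\frac1M\Bigr)<Jkr\Bigl(1-\frac1{2M}\Bigr).
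$$
Hence $P(\theta)=0$.

This is a polynomial identity in the coefficients of the combination $\theta$. So every $P\in L_k(B)$
vanishes on the whole $\C(x)$-span $U'$ of $\zeta,\ldots,\zeta^{(u-1)}$. Since $\dim U=u$, the space
$U'$ is closed under $d/dx$. The derivative of a row of its reduced echelon basis thus lies in $U'$ and
has zeros in all pivot positions, so it is zero. As we are in characteristic zero, the rows are
constant. We have found a nonzero $\xi\in U$ at which all of $L_k(B)$ vanishes. This contradicts (W1),
and the claim follows.

Now let $e_1,\ldots,e_M$ be a greedy basis for $w$, with widths $w_1\le\cdots\le w_M\le2n$, and put
$w_0=0$. For each $j$ with $w_j>0$, apply the claim to the span $U_j$ of $e_j,\ldots,e_M$, with
$k=\min\{w_j,\lfloor n/(4M^2)\rfloor\}\ge w_j/(16M^2)$. We find that, for all but $4M^2D/n$ values $x_0$,
$$
w^{x_0}\ge w_j/(64M^3)\quad\text{on }U_j\setminus\{0\},\text{ for every }j.
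$$
Fix such an $x_0$, and let $\xi\neq0$ have its last nonzero coordinate in position $l$. For $j\le l$, the
vector $\xi$ differs from a nonzero vector of $U_j$ by a combination of $e_1,\ldots,e_{j-1}$. By (W2)
and the inequality $w^{x_0}\le w$,
$$
w_j\le64M^3\bigl(w^{x_0}(\xi)+Mw_{j-1}\bigr).
$$
Induction on $j$ gives $w_l\le Cw^{x_0}(\xi)$, and $w(\xi)\le Mw_l$ by (W2).
\end{proof}

\subsection{Few edges are wide}

For $\beta>0$, call $A$ \emph{$\beta$-spread} if, for every hyperplane $H\supseteq A$, the edges $(A,B)$
with $B\not\subseteq H$ and $a(A,B)\ge\beta$ have total mass at least $\gamma\mu(A)$. This property
persists when $\beta$ decreases. Let $E_0$ be the set of edges $(A,B)$ such that $A$ is not
$a(A,B)$-spread. It depends only on $\mu$ and $\gamma$.

\begin{lemma}\label{Wide}
We have $\mu(E_0)\le\gamma+\delta$. The edges outside $E_0$ for which $a(A,B)\ge\alpha$ and $B$ is wide
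have total mass at most $(q+1)/(\gamma\Lambda)$.
\end{lemma}
\begin{proof}
For each $A$ that occurs in $E_0$, let $\beta$ be the least value of $a(A,B)$ among its edges in $E_0$.
Let $H_A$ be a hyperplane showing that $A$ is not $\beta$-spread. The edges of $E_0$ at $A$ with
$B\not\subseteq H_A$ have mass less than $\gamma\mu(A)$. Together with (N2), this proves the first
assertion.

For the second, we may assume that wide subspaces exist. Choose one with least handicap. By
(\ref{eq:L}), it provides a nonzero $G\in R$ with $\ord_BG>2n$ for every wide $B$. Write $G$ in the
coordinates $(x,y,Z_1,\ldots,Z_p)$, and let $f(x,y)\ne0$ be the coefficient of a monomial of highest
degree in $Z_1,\ldots,Z_p$. Up to a constant, $f$ is a derivative of $G$ of order at most $n$. So
$\deg f\le D$, and $f$ has multiplicity greater than $n$ at every point of $\ell_B$, for every wide $B$.

For all $A$ and $B$, let $\nu(A)$ be the multiplicity of $f$ at $o_A$, and let $\nu(B)$ be its least
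multiplicity on $\ell_B$. On every edge $\nu(A)\ge\nu(B)$. Some derivative of $f$ of order $\nu(B)$ is not
identically zero on $\ell_B$. Counting its zeros there gives $\sum_{A\subset B}(\nu(A)-\nu(B))\le D$. An
edge with $a(A,B)\ge\alpha$ has mass at most $\mu(B)/\alpha$, so
\begin{equation}\label{eq:drop}
\sum_{a(A,B)\ge\alpha}\mu(A,B)\bigl(\nu(A)-\nu(B)\bigr)\le D/\alpha\le n/\Lambda .
\end{equation}

Suppose that $B_0,\ldots,B_q\supset A$ have lines with independent directions. Take these lines as
coordinate axes at $o_A$, and take a monomial of $f$ of degree $\nu(A)$, with exponents
$i_0,\ldots,i_q$. Then $\nu(B_l)\le\nu(A)-i_l$ for each $l$, so $\sum_l(\nu(A)-\nu(B_l))\ge\nu(A)$. By
(G2), the neighbors $B$ of $A$ with $\nu(A)-\nu(B)<\nu(A)/(q+1)$ therefore lie in a common hyperplane
through $A$.

It follows that each $\alpha$-spread $A$ with $\nu(A)>n$ contributes at least $\gamma\mu(A)n/(q+1)$ to
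(\ref{eq:drop}). These $A$ thus have total mass at most $(q+1)/(\gamma\Lambda)$. Every edge in the
second assertion has such an $A$ as an endpoint.
\end{proof}

\subsection{Proof of Proposition~\ref{Scale}}\label{Assemble}

Let $E$ consist of the edges outside $E_0$ with $a(A,B)\ge\alpha$ that are of one of the following kinds.

\medskip
\noindent (i) $B$ is wide. By Lemma~\ref{Wide}, these edges have mass at most $(q+1)/(\gamma\Lambda)$.

\noindent (ii) $B$ is narrow and $x_A$ is one of the exceptional values of Lemma~\ref{Special}. By (G1)
there are at most $4M^2D/n$ such edges at $B$, each of mass at most $\mu(B)/\alpha$. Their total mass is
at most $4M^2/\Lambda$.

\noindent (iii) $W(A,B)>\Lambda(3n)^q/b(A,B)$. Such an edge has mass less than
$\mu(A)W(A,B)/(\Lambda(3n)^q)$. By Lemma~\ref{Fibre}, their total mass is at most $1/\Lambda$.
\medskip

\noindent
Thus $\mu(E)\le C/(\gamma\Lambda)$. Call an edge \emph{good} if it lies outside $E_0\cup E$ and
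$a(A,B)\ge\alpha$. By Lemmas~\ref{Transfer} and~\ref{Special}, the basis of $T_A$ fixed for a good edge
satisfies
$$
\prod_{j=1}^q\bigl(w_B(e_j)+1\bigr)\le C\,W(A,B)\le\frac{C\Lambda n^q}{b(A,B)} .
$$
Suppose that $(A_0,B),\ldots,(A_p,B)$ are good and that $\bigcap_lA_l=0$. By (G3), their bases together
form a basis of $T$. In these coordinates, (W2) bounds the exponent of each variable in a member of any
$L_k(B)$ by the width of the corresponding basis vector. The coefficients have degree at most $D$ in
$x$. So Lemma~\ref{Handicap} gives
$$
\mu(B)\dim R\le\sum_k\dim_\C L_k(B)\le(D+1)\prod_{l=0}^p\frac{C\Lambda n^q}{b(A_l,B)} .
$$
Comparing with (\ref{eq:dimR}), and using $N=p+q+1$, we obtain
$$
\mu(B)\,\alpha^q\prod_{l=0}^pb(A_l,B)\le C\Lambda^N .
$$
Hence at least one of these $p+1$ edges satisfies (\ref{eq:scale}), with this constant $C$.

Any collection of hyperplanes of $B$ with zero intersection contains $p+1$ members with zero
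intersection. So the subspaces $A$ for which $(A,B)$ is good and violates (\ref{eq:scale}) all contain a
common nonzero vector of $B$. We take it as $z_B$. \qed

\subsection{Proof of Theorem~\ref{Pair}}

Proposition~\ref{Scale} has to be applied for unboundedly many $\alpha$, and each use of (N1) costs
$\delta$. We avoid a logarithmic loss by treating each edge at the endpoint where $s$ is larger.
Boundedly many values of $\alpha$ then suffice at each endpoint.

The duality $(A,B)\mapsto(B^\perp,A^\perp)$ exchanges $p$ with $q$ and (N1) with (N2), and it preserves
(\ref{eq:pair}). It is therefore enough to bound by $\varepsilon/2$ the mass of the edges that violate
(\ref{eq:pair}) and have $s(A)\le s(B)$. For each $j\in\mathbb Z$, apply Proposition~\ref{Scale} with
$$
\gamma=\varepsilon/8,\qquad\alpha_j=2^jm^{(p+1)/N}(m')^{-p/N},\qquad\Lambda_j=\Lambda_0(1+j^2).
$$
We obtain one set $E_0$, and sets $E^j$ and vectors $z_B^j$ for all $j$. Choose
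$\Lambda_0=\Lambda_0(N,\varepsilon)\ge1$ so that $\sum_j\mu(E^j)\le\varepsilon/8$.

Consider a violating edge with $s(A)\le s(B)=:s$ that lies outside $E_0$ and all the $E^j$. Write
$a=a(A,B)$, $b=b(A,B)$, and
$$
a_*=\mu(B)^{p/N}\mu(A)^{-(p+1)/N}.
$$
The failure of (\ref{eq:pair}) means that $a>c^{-1}2^{\eta s}a_*$. We also have
$|\log_2(a_*/\alpha_0)|\le2s$. Put $g=\lfloor\eta s\rfloor+1$, and let $j$ be the least multiple of $g$
with $\alpha_j\ge a_*$. Then $j$ belongs to the set $J(B)$ of multiples of $g$ in $[-2s,2s+g]$. This
set depends only on $B$, and has at most $4/\eta+2$ elements.

If $c\le1/2$, then $\alpha_j<2^ga_*\le a$. Moreover, since $b=a\mu(A)/\mu(B)$,
$$
\mu(B)\,\alpha_j^q\,b^{p+1}\ge\mu(B)\,a_*^q\,b^{p+1}=(a/a_*)^{p+1}>c^{-1}2^{\eta s}.
$$
As $|j|\le3s+1$, the quantity $C\Lambda_j^N$ is bounded by a fixed polynomial in $s$. So if
$c=c(N,\varepsilon,\eta)$ is small enough, the edge violates (\ref{eq:scale}) for $\alpha_j$ and
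$\Lambda_j$, whatever the value of $s$. Proposition~\ref{Scale} then forces $z_B^j\in A$.

By at most $4/\eta+2$ applications of (N1), the edges with $z_B^j\in A$ for some $j\in J(B)$ have mass
at most $(4/\eta+2)\delta$. Altogether, the violating edges with $s(A)\le s(B)$ have mass at most
$\varepsilon/4+(4/\eta+3)\delta$. This is at most $\varepsilon/2$ when $\delta$ is small. \qed

\section{Discussion}

Since a finitely generated field of characteristic zero embeds in $\C$, Theorem~\ref{Main} and
Corollary~\ref{Thick} hold over every field of characteristic zero. They fail in positive
characteristic, as the family of all flags over a large finite field shows.

Two questions remain open here. First, the thickness $k(d)$ in Corollary~\ref{Thick} is a large
constant, and we do not know whether $k=2$ suffices. If it does, the bound would apply to the face
lattice of every convex polytope. Second, Theorem~\ref{Lower} shows that the bound for thick families
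is sharp when the sizes are log-concave. For other sizes a thick family may be unable to use all the
flats, as happens already in the plane, and we have not determined the exact maximum in that case.

\begin{thebibliography}{99}

\bibitem{El}
G. Elekes, Sums versus products in number theory, algebra and Erd\H os geometry, in
\emph{Paul Erd\H os and His Mathematics II}, Bolyai Soc. Math. Stud. 11, 2002, 241--290.

\bibitem{ET}
G. Elekes and C. D. T\'oth, Incidences of not-too-degenerate hyperplanes,
\emph{Proc. 21st Annu. ACM Sympos. Comput. Geom.} (2005), 16--21.

\bibitem{GK}
L. Guth and N. H. Katz, On the Erd\H os distinct distances problem in the plane,
\emph{Ann. of Math.} 181 (2015), 155--190.

\bibitem{KSSY}
S. Kalia, M. Sharir, N. Solomon and B. Yang, Generalizations of the Szemer\'edi--Trotter theorem,
arXiv:1408.5915.

\bibitem{L}
M. Lewko, A Szemer\'edi--Trotter theorem in arbitrary fields, arXiv:2609.27023.

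\bibitem{MX}
C. Miao and R. Xie, The Szemer\'edi--Trotter estimate in finite field with its applications,
arXiv:2609.35190.

\bibitem{PSTX}
T. Pham, C.-Y. Shen, D. T. Tran and B. Xue, Distance conjectures via incidence theorems
(also titled Quadratic distances in even dimensions over prime fields), arXiv:2610.01795.

\bibitem{SS}
M. Sharir and N. Solomon, Incidences between points and lines in $\R^4$, arXiv:1411.0777.

\bibitem{SzT}
E. Szemer\'edi and W. T. Trotter, Extremal problems in discrete geometry,
\emph{Combinatorica} 3 (1983), 381--392.

\bibitem{TYZ}
J. Tidor, H.-H. H. Yu and Y. Zhao, Joints of varieties, \emph{Geom. Funct. Anal.} 32 (2022), 302--339.

\bibitem{T}
C. D. T\'oth, The Szemer\'edi--Trotter theorem in the complex plane,
\emph{Combinatorica} 35 (2015), 95--126.

\bibitem{Y}
H.-H. H. Yu, Two proofs and a tight Szemer\'edi--Trotter theorem, arXiv:2610.10649.

\bibitem{YZ}
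H.-H. H. Yu and Y. Zhao, Joints tightened, arXiv:1911.08605.

\bibitem{Z}
J. Zahl, A Szemer\'edi--Trotter type theorem in $\R^4$,
\emph{Discrete Comput. Geom.} 54 (2015), 513--572.

\end{thebibliography}

\end{document}
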